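\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{ques}{Question}[section]
\newtheorem{rema}{Remark}
\newtheorem{clai}{Claim}
\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}\def\SS{{\mathbb S}}\def\DD{{\mathbb D}}
\def\cP{{\mathcal P}}\def\cF{{\mathcal F}}\def\cC{{\mathcal C}}
\def\Ga{\Gamma}\def\De{\Delta}

\title[Rigidity at infinity of pseudo-Anosov flows]{Rigidity of the action on the circle at infinity of pseudo-Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pseudo-Anosov flow on a closed orientable $3$-manifold $M$ makes $\pi_1(M)$ act on the circle at infinity of its bifoliated plane. We determine when this action is $C^0$-rigid, for all non-$\RR$-covered flows, transitive or not.

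If no point at infinity is the limit of infinitely many ends of leaves, then the action is topologically stable, and its semi-conjugacy class is an open connected component of $\mathrm{Hom}(\pi_1(M),\mathrm{Homeo}_+(\SS^1))$. Otherwise it is a limit of actions which are not semi-conjugate to it.

In particular, the action is rigid whenever $M$ is hyperbolic.
\end{abstract}

\maketitle

{\footnotesize\textbf{Codes AMS: 37C85-37D20-37E10-57M60}}

\section{Introduction}

\subsection{General presentation}
A group action on the circle admits very rough $C^0$-perturbations: one can, for instance, blow up an orbit into a family of small intervals. The best rigidity one can expect is therefore that all deformations are semi-conjugate to the initial action. This paper decides when this happens for the actions produced by pseudo-Anosov flows.

Let $X$ be a pseudo-Anosov flow on a closed connected oriented $3$-manifold $M$, and let $\Ga=\pi_1(M)$. Anosov flows are included, and transitivity is not assumed. The orbit space of the lift of $X$ to the universal cover is a plane $\cP$ with two transverse, possibly singular, foliations $\cF^s,\cF^u$. It is compactified by a \emph{circle at infinity} $\SS^1_X$, first built by Fenley \cite{Fe4}. Identifying this circle with $\SS^1=\RR/\ZZ$, we get an action
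$$\rho_X\colon\Ga\to\mathrm{Homeo}_+(\SS^1).$$
The flow is \emph{$\RR$-covered} if it is Anosov and the leaf space of $\cF^s$ is a line; then $\rho_X$ has a finite orbit. In all other cases $\rho_X$ is minimal, by Bonatti \cite{Bo} for Anosov flows and by Barthelm\'e, Bonatti and Mann \cite{BBM} in general.

An action $\rho$ is \emph{semi-conjugate} to $\rho_X$ if there is a continuous monotone map $h\colon\SS^1\to\SS^1$ of degree one with $h\circ\rho(\gamma)=\rho_X(\gamma)\circ h$ for all $\gamma\in\Ga$. We write $[\rho_X]$ for the set of these actions. The space of all actions carries the topology of uniform convergence on generators.

\begin{ques}\label{q.main}
Let $X$ be non-$\RR$-covered. Is every action close to $\rho_X$, or in the connected component of $\rho_X$, semi-conjugate to $\rho_X$?
\end{ques}

For the suspension of a pseudo-Anosov homeomorphism, a positive answer follows from Matsumoto's theorem on surface group actions with maximal Euler number \cite{Mt1}, applied to the fiber. For skew $\RR$-covered Anosov flows, the natural substitute for $\rho_X$ is Thurston's slithering action. Its rigidity is a theorem of Bowden and Mann \cite[Theorem 1.2]{BoMa}, which extends Mann's theorem on surface groups \cite{Mn}. To our knowledge, the question was open for non-$\RR$-covered flows other than suspensions, even on hyperbolic manifolds.

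\begin{rema}
The action of a hyperbolic group on its Gromov boundary is topologically stable \cite{BoMa,MMW1}. This does not apply to $\rho_X$, which is not a convergence action, and $\Ga$ need not be hyperbolic. There are also stability criteria based on metric expansion \cite{KKL,Ki}. We assume no expansion property on $\SS^1_X$.
\end{rema}

\subsection{Rigidity and cusps}
The answer depends on a single feature of the bifoliated plane.

\begin{defi}
A \emph{cusp} is a point of $\SS^1_X$ which is the limit of infinitely many ends of leaves of $\cF^s$ and $\cF^u$.
\end{defi}

Our main result is:

\begin{theo}\label{t.main}
Let $X$ be a non-$\RR$-covered pseudo-Anosov flow on a closed oriented $3$-manifold. The following properties are equivalent:
\begin{enumerate}
\item $X$ has no cusp;
\item $\rho_X$ is topologically stable: for every $\varepsilon>0$, any action close enough to $\rho_X$ is semi-conjugate to it by a map $\varepsilon$-close to the identity;
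\item $[\rho_X]$ is a neighborhood of $\rho_X$ in $\mathrm{Hom}(\Ga,\mathrm{Homeo}_+(\SS^1))$;
\item $[\rho_X]$ is open and is the connected component of $\rho_X$.
\end{enumerate}
\end{theo}

The stabilizer of a cusp contains $\ZZ^2$ (Lemma~\ref{l.cusp}). Hence:

\begin{coro}\label{c.hyp}
If $M$ is hyperbolic, properties (2), (3) and (4) hold for every non-$\RR$-covered pseudo-Anosov flow on $M$.
\end{coro}

On such a manifold, $\rho_X$ is a universal circle for every taut foliation almost transverse to $X$, by \cite{LMT}. So all these universal circle actions are rigid.

Cusps do occur. They correspond to infinite chains of perfect fits, the \emph{perfect fit horoballs} of \cite{Fe4}. They are present in every \emph{tree of scalloped regions} of \cite{BFM}, and so in the Anosov flow of Bonatti and Langevin \cite{BL}. For such flows the local form of Question~\ref{q.main} has a negative answer.

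\subsection{Tiling the circle at infinity}
Following an idea of Mather \cite{Ma}, Bonatti \cite{Bo} obtains the circle at infinity from the cyclic order on the ends of leaves, and from nothing else. Our starting point is that, for a flow, this order is generated by finitely many inequalities.

\begin{theo}\label{t.tiling}
Let $X$ be non-$\RR$-covered. There is a finite non-empty set of periodic orbits such that the set $E\subset\SS^1_X$ of limits of ends of their stable leaves has the following properties:
\begin{itemize}
\item $E$ contains all the cusps;
\item there are finitely many arcs with endpoints in $E$ such that every arc with distinct endpoints in $E$ is a finite concatenation of $\Ga$-translates of these arcs.
\end{itemize}
\end{theo}

Finitely many strict inequalities survive a perturbation. Thus, if each point of $E$ has a continuation as a fixed point of its stabilizer, then the whole cyclic order survives, and the circle with it. Only cusps can fail to have a continuation.

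\begin{theo}\label{t.relative}
Let $X$ be non-$\RR$-covered, and let $\xi_1,\dots,\xi_k$, $k\geq0$, represent the $\Ga$-orbits of cusps. For every $\varepsilon>0$ there are $\eta>0$ and a neighborhood $U$ of $\rho_X$ with the following property. If $\rho\in U$, and if for each $i$ the stabilizer of $\xi_i$ has under $\rho$ a fixed point $\eta$-close to $\xi_i$, then $\rho$ is semi-conjugate to $\rho_X$ by a map $\varepsilon$-close to the identity.
\end{theo}

Finite Markov-type configurations were used to prove rigidity of surface group actions by Matsumoto \cite{Mt2}. Theorem~\ref{t.relative} is an analogue of the relative stability of Bowditch boundaries \cite{MMW2}.

\subsection{Filling the cusps}
For the converse we use Bonatti's construction a second time. We divide $\cP$ by a high power of an element turning around a cusp, together with its conjugates, and we close the resulting punctures by saddle points. This gives a new foliated plane, whose circle at infinity approximates $\SS^1_X$.

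\begin{theo}\label{t.filling}
Let $X$ be non-$\RR$-covered, with a cusp. Then there are $t\in\Ga$ and actions $\rho_N$ converging to $\rho_X$ as $N\to\infty$, such that $\rho_N(t^N)=\mathrm{id}$ and $\rho_X(t^N)\neq\mathrm{id}$. In particular $\rho_N\notin[\rho_X]$.
\end{theo}

This is a planar version of orbifold Dehn filling, which was used in \cite{BGH} to produce circle actions of link groups. Here $M$ is closed and has no boundary torus to fill. We control the quotient by a result of Clay and Mangahas \cite{CM}.

Theorem~\ref{t.filling} provides a sequence of actions and not a path. We do not know the answer to the following question.

\begin{ques}
For which flows with cusps is $[\rho_X]$ still a path component?
\end{ques}

\section{Background on bifoliated planes}

\subsection{The circle at infinity of a singular foliation}\label{ss.bonatti}
A \emph{line} (resp.\ a \emph{ray}) is a properly embedded copy of $\RR$ (resp.\ $[0,+\infty)$) in the oriented plane. Given finitely many disjoint rays, there is a closed disc which meets each of them, after shortening, exactly at its origin. The cyclic order of these origins on the boundary of the disc depends only on the germs of the rays \cite[Section 2]{Bo}. An \emph{end} of a leaf is the germ of a ray contained in it.

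We will use the following result \cite[Theorems 1 and 7, Corollary 4.1]{Bo}. \emph{Let $\cF$ be a foliation of the plane whose singular points are saddles with at least $3$ separatrices. The plane has a compactification by a circle, to which every homeomorphism preserving $\cF$ extends. All leaves but countably many are \emph{regular}, a property invariant under these homeomorphisms. Regular leaves are lines, and their ends tend to pairwise distinct points of the circle, placed in the cyclic order of the ends.}

\subsection{The plane of a pseudo-Anosov flow}
From now on $X$ is non-$\RR$-covered. We refer to \cite{BM} for the definition of a (topological) pseudo-Anosov flow and for the basic theory. The group $\Ga$ preserves each foliation and the orientation of $\cP$, and acts on the closed disc $\DD^2_X=\cP\cup\SS^1_X$.

In $\cP$, a singular point together with its $k\geq 3$ separatrices counts as one leaf. Every other leaf is a line. Each component of the complement of a leaf is bounded by a line, called a \emph{face} of the leaf. A stable leaf and an unstable leaf meet at most once. A \emph{transversal} is a compact arc which is transverse to $\cF^s$ and avoids the singular points. It meets each stable leaf at most once. A stable end and an unstable end make a \emph{perfect fit} if they are the two unbounded sides of a properly embedded, trivially bifoliated rectangle with one corner removed.

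Here are the known facts that we need.

\begin{itemize}
\item[(B1)] \emph{Ends} (\cite[Section 3]{Fe4}, \cite[Section 3]{BFM}). Every end of a leaf tends to a point of $\SS^1_X$, compatibly with the cyclic order. The ends of one leaf have distinct limits. The ends tending to a given point are ordered as an interval of $\ZZ$, and two successive ones make a perfect fit. In particular there are at most countably many of them.

\item[(B2)] \emph{Periodic leaves} (\cite{BM}). The stabilizer of a leaf is trivial or infinite cyclic. In the second case the leaf is \emph{periodic}, and the non-trivial elements of the stabilizer fix exactly one point of it, a lift of a periodic orbit. If the leaf is stable, all its orbits are forward asymptotic to this lift. If $g\neq1$ fixes a point and the half leaves starting there, then $g$ contracts those of one foliation and expands those of the other. Singular leaves are periodic, and there are countably many periodic leaves.

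\item[(B3)] \emph{Non-separated leaves} (\cite{Fe1}, \cite[Section 4]{Fe2}). The leaves which are non-separated from another leaf are periodic and form finitely many $\Ga$-orbits. If leaves $\lambda_n$ converge monotonically to a face of a leaf, then the leaves on which they accumulate, ordered along the $\lambda_n$, form an interval of $\ZZ$. The facing ends of two successive leaves of this family have the same limit.

\item[(B4)] \emph{Paths in the leaf space} (\cite[Section 3]{Fe3}). Let $\ell\neq\ell'$ be stable leaves. The set $[\ell,\ell']$ made of $\ell$, $\ell'$ and the stable leaves separating them is totally ordered by separation. It is a finite union of consecutive closed intervals, each being one leaf or the set of leaves meeting a transversal. The last leaf of an interval and the first leaf of the next are either equal and singular, or distinct and non-separated.

\item[(B5)] \emph{Minimality} (\cite[Theorem 5]{Bo}, \cite[Section 7]{BBM}). Every orbit of $\rho_X$ is dense.

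\item[(B6)] \emph{Markov partitions} (\cite{Ra}, \cite{Ia}). The flow has a Markov partition by finitely many disjoint transverse rectangles. Lift them to the universal cover $\tilde M$. There are $0<c<T$ such that every orbit segment of duration $T$ meets a lifted rectangle, and the following holds. Each lifted rectangle is cut by stable segments into finitely many strips. Each strip flows, in times at least $c$, into another lifted rectangle, called a \emph{child}, and its stable sides land in the stable sides of this child. The leaves carrying stable sides are periodic, and their union is dense.
\end{itemize}

Two non-separated leaves are not separated by a third one. So (B4) implies that $[\ell,\ell']$ contains only finitely many pairs of non-separated leaves.

\subsection{Ends with a common limit}

\begin{lemm}\label{l.basic}
\begin{enumerate}
\item The closures in $\DD^2_X$ of the two half planes bounded by a line $\Lambda$ meet only in $\bar\Lambda$.
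\item Two distinct leaves having ends with a common limit are disjoint, and no leaf meets both of them.
\item If $r,r',r''$ are three successive ends with the same limit, then the leaves of $r$ and $r''$ are distinct and non-separated, hence periodic.
\end{enumerate}
\end{lemm}
\begin{proof}
A point outside $\bar\Lambda$ has a neighborhood whose trace on $\cP$ is connected and misses $\Lambda$. This gives (1).

Let $\ell,\ell'$ have ends tending to $\xi$. If they meet, the two rays from the intersection point to $\xi$ bound a region whose closure meets $\SS^1_X$ only at $\xi$. The leaves entering this region across one of the rays cannot leave it. So uncountably many ends tend to $\xi$, contradicting (B1). If a leaf $\lambda$ meets both $\ell$ and $\ell'$, then the non-singular leaves crossing $\lambda$ between them separate $\ell$ from $\ell'$. By (1) each of them has an end tending to $\xi$, which is the same contradiction. This proves (2).

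In (3), the two leaves are distinct by (B1). The two perfect fits show that the leaves crossing $r'$ far out accumulate on both of them.
\end{proof}

\begin{lemm}\label{l.cusp}
Let $\xi$ be a cusp. The ends tending to $\xi$ form a sequence $(r_n)_{n\in\ZZ}$, and the stabilizer $\Ga_\xi$ acts on the indices by translations. This action is non-trivial, and its kernel is infinite cyclic and fixes a point of $\cP$. Moreover some central element $t$ of $\Ga_\xi$ acts by a non-zero translation. In particular $\Ga_\xi$ is finitely generated and contains $\ZZ^2$.
\end{lemm}
\begin{proof}
The ends are indexed by an infinite interval $I\subset\ZZ$, on which $\Ga_\xi$ acts preserving the order. By Lemma~\ref{l.basic}(3) and (B3) they lie in finitely many $\Ga$-orbits. So $\gamma r_n=r_m$ for some $\gamma\in\Ga$ and $n\neq m$. This $\gamma$ fixes $\xi$ and translates $I$, hence $I=\ZZ$.

The kernel is the stabilizer of $r_0$. It has finite index in the stabilizer of a periodic leaf, so it is infinite cyclic and has a fixed point. Thus $\Ga_\xi=\langle g\rangle\rtimes\langle\gamma_0\rangle$, where $g$ generates the kernel, and $t=\gamma_0^2$ is central.
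\end{proof}

\section{Tiling the circle at infinity: proof of Theorem~\ref{t.tiling}}

\subsection{Marked leaves}
Fix a Markov partition and a Riemannian metric on $M$. A stable leaf of $\cP$ is \emph{marked} if it is singular, or non-separated from another leaf, or carries a stable side of a lifted rectangle. The marked leaves are periodic, form finitely many $\Ga$-orbits, and have dense union. Let $E$ be the set of limits of their ends. It consists of finitely many $\Ga$-orbits, is dense by (B5), and contains the cusps by Lemma~\ref{l.basic}(3).

Each marked leaf $\ell$ contains one lifted periodic orbit $o(\ell)\subset\tilde M$.

\begin{lemm}\label{l.chain}
There is $D$ with the following property. If the leaves $\ell,\ell'$ through the endpoints of a transversal $\tau$ are marked, then there are marked leaves $\ell=\ell_0,\dots,\ell_n=\ell'$, meeting $\tau$ in this order, with $d(o(\ell_i),o(\ell_{i+1}))\leq D$ for all $i$.
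\end{lemm}
\begin{proof}
There are finitely many lifted rectangles modulo $\Ga$. So we can choose $D$ such that each lifted rectangle $R$ has diameter at most $D/2-1$, and lies in the $D/2$-neighborhood of $o(m)$ for each leaf $m$ carrying a stable side of $R$.

We may cut $\tau$ at finitely many marked leaves and treat the pieces separately. By density of the marked leaves, we may therefore assume that $\tau$ lies in a product chart. Sliding it along $\cF^s$, we may assume that it is an arc of a non-singular unstable leaf.

Lift $\tau$ to a compact arc of $\tilde M$ and let it flow for time $T$. This shows that $\tau$ is covered by the projections of finitely many lifted rectangles. Each of them meets $\tau$ in an interval whose endpoints lie on stable sides or are endpoints of $\tau$. Cutting again, we may assume that $\tau$ lies in the projection of one lifted rectangle $R$.

Now cut $\tau$ by the strips of $R$, then by the strips of the children of $R$, and so on. After $j$ steps $\tau$ is cut into finitely many arcs. Each arc $J$ lies in the projection of a descendant $R_J$ of generation $j$, and each endpoint of $J$ lies on a stable side of $R_J$ or is an endpoint of $\tau$.

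If an endpoint of $J$ is the endpoint of $\tau$ on $\ell$, the corresponding orbit meets $R_J$ at least a time $jc$ after it meets $R$. For $j$ large, (B2) shows that it is then within distance $1$ of $o(\ell)$. The same holds for $\ell'$. Hence, for $j$ large, both leaves $m$ through the endpoints of any arc $J$ are marked, and $R_J$ lies in the $D/2$-neighborhood of $o(m)$. This gives the required sequence.
\end{proof}

\subsection{Tiles}
By (B3), there are finitely many $\Ga$-orbits of pairs of successive non-separated stable leaves. We enlarge $D$ so that $d(o(\ell),o(\ell'))\leq D$ for all these pairs.

Two marked leaves, possibly equal, are \emph{neighbors} if $d(o(\ell),o(\ell'))\leq D$. A \emph{tile} is a positively oriented arc $[a,b]$, $a\neq b$, whose endpoints are limits of ends of two neighbors. The curves $o(\ell)$ form a locally finite family, and each one is compact modulo its stabilizer. So there are finitely many $\Ga$-orbits of pairs of neighbors, and hence finitely many $\Ga$-orbits of tiles.

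For marked leaves, write $\ell\approx\ell'$ if every arc of $\SS^1_X$ joining a limit of an end of $\ell$ and a limit of an end of $\ell'$ is a point or a finite concatenation of tiles. This relation is symmetric and holds for neighbors. Theorem~\ref{t.tiling} amounts to saying that it always holds.

\begin{lemm}\label{l.separation}
Let $\ell,\ell'$ be marked leaves lying on opposite sides of a line $\Lambda$ whose two ends are ends of marked leaves $m,m'$. If $\ell\approx m\approx\ell'$ and $\ell\approx m'\approx\ell'$, then $\ell\approx\ell'$.

In particular, if a marked leaf $m$ separates $\ell$ from $\ell'$ and $\ell\approx m\approx\ell'$, then $\ell\approx\ell'$.
\end{lemm}
\begin{proof}
By Lemma~\ref{l.basic}(1), a closed arc of $\SS^1_X$ joining $\bar\ell$ to $\bar\ell'$ contains the limit of an end of $\Lambda$. Cut the arc at this point. For the last assertion, take for $\Lambda$ a face of $m$.
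\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.tiling}]
Let $\ell\neq\ell'$ be marked leaves.

\begin{clai}\label{cl.transversal}
If $\ell$ and $\ell'$ are joined by a transversal, then $\ell\approx\ell'$.
\end{clai}
\begin{proof}
In Lemma~\ref{l.chain}, the leaves $\ell_i,\ell_{i+1}$ are neighbors, and $\ell_i$ separates $\ell_0$ from $\ell_{i+1}$ for $i>0$. Apply Lemma~\ref{l.separation} inductively.
\end{proof}

\begin{clai}\label{cl.nonsep}
If $\ell$ and $\ell'$ are non-separated, then $\ell\approx\ell'$.
\end{clai}
\begin{proof}
Let $\lambda_n$ be non-singular leaves converging monotonically to both. Let $\ell=m_0,m_1,\dots,m_k=\ell'$ be successive leaves of the family given by (B3). They are all marked. We argue by induction on $k$. If $k=1$, the two leaves are neighbors.

Assume $k\geq2$. Choose short disjoint transversals $\tau_j$ starting on $m_j$, on the side of the $\lambda_n$. For $n$ large, $\lambda_n$ crosses $\tau_0,\dots,\tau_k$ in this order. Choose large $n<n'$ and a marked leaf $m$ crossing $\tau_0$ strictly between $\lambda_n$ and $\lambda_{n'}$. It separates these two leaves, so it meets every $\tau_j$. By Claim~\ref{cl.transversal}, $m_0\approx m\approx m_k$. By induction, $m_0\approx m_1\approx m_k$.

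Let $\Lambda$ be a line made of a ray of $m$, the part of $\tau_1$ between $m$ and $m_1$, and a ray of $m_1$. It misses $m_0$ and $m_k$. The path from $m_0$ to $m_k$ which follows $\tau_0$, then $\lambda_{n'}$, then $\tau_k$, crosses $\Lambda$ exactly once. So $\Lambda$ separates $m_0$ from $m_k$, and Lemma~\ref{l.separation} applies.
\end{proof}

In general, list in order the distinct endpoints $\ell=\ell_0,\dots,\ell_n=\ell'$ of the intervals given by (B4). The intermediate ones are singular or non-separated from another leaf, so they are marked. The two claims give $\ell_i\approx\ell_{i+1}$. As $\ell_i$ separates $\ell_0$ from $\ell_{i+1}$ for $i>0$, Lemma~\ref{l.separation} gives $\ell\approx\ell'$.
\end{proof}

\section{Rigidity of the action on the circle at infinity}

In this section we prove Theorem~\ref{t.relative}, and we reduce Theorem~\ref{t.main} to Theorem~\ref{t.filling}.

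\subsection{Points of $E$ which are not cusps}

\begin{lemm}\label{l.sink}
If $e\in E$ is not a cusp, then its stabilizer is infinite cyclic, generated by an element for which $e$ is a topologically attracting fixed point.
\end{lemm}
\begin{proof}
The stabilizer of $e$ preserves the order on the finite set of ends tending to $e$, so it is the stabilizer of any one of them. One of these ends belongs to a periodic leaf. Hence the stabilizer is an infinite cyclic group $\langle g\rangle$. By (B2), each end tending to $e$ is represented by a half leaf starting at a fixed point of $g$. As $g$ preserves the orientation of $\cP$, it preserves all the half leaves at these points.

\begin{clai}
If $g$ expands one of the half leaves tending to $e$, it expands all of them.
\end{clai}
\begin{proof}
Let $r,r'$ be successive ones and assume that $g$ expands $r$. Let $p$ be the origin of $r$, and let $u$ be the half leaf of the other foliation at $p$ which is adjacent to $r$ on the side of $r'$. Because of the perfect fit, the leaves crossing $r'$ near $e$ are those crossing $u$ near $p$. This correspondence is monotone and commutes with $g$. As $g$ moves the points of $u$ towards $p$, it moves those of $r'$ towards $e$.
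\end{proof}

Replacing $g$ by $g^{-1}$ if needed, assume that $g$ expands all of them. We show that $e$ attracts on its positive side; the other side is symmetric.

Let $r$ be the last half leaf tending to $e$, let $\ell$ be its leaf and $p$ its origin. Let $u$ be the next half leaf at $p$ in the positive direction, and $Q$ the quadrant between $r$ and $u$. The limit of $u$ is not $e$, by Lemma~\ref{l.basic}(2). Choose $z\in u$ on a non-singular leaf of the foliation of $\ell$. Let $s_n\subset Q$ be the half leaf of this foliation starting at $g^nz$, and let $e_n=g^ne_0$ be its limit. We have $e_n\neq e$, because $r$ is the last end tending to $e$. Since $g^nz\to p$, the arcs $[e,e_n]$ decrease to an arc $[e,e']$. It remains to show that $e'=e$.

Assume not. By (B5), some non-singular leaf $\mu$ of the foliation of $\ell$ has an end with limit in $(e,e')$. Let $U_n\subset Q$ be the half strip bounded by $r$, $[p,g^nz]\subset u$ and $s_n$. The leaf $\mu$ enters the interior of every $U_n$. It meets $u$ at most once, so it misses the boundary of $U_n$ for $n$ large. Hence $\mu\subset\bigcap_nU_n$.

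A path in the interior of $Q$ from $\mu$ to a point outside $U_0$ meets every $s_n$. So the $s_n$ accumulate at an interior point of $Q$. In the family (B3) of limits of the leaves of the $s_n$, the leaf $\ell$ therefore has a successor lying in $Q$. This successor has an end which tends to $e$ and comes after $r$. This contradicts the choice of $r$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.relative}}
Complete the $\xi_i$ to a set $e_1,\dots,e_m$ of representatives of the $\Ga$-orbits in $E$. Their stabilizers $\Ga_i$ are finitely generated, by Lemmas~\ref{l.cusp} and~\ref{l.sink}. If $e_i$ is not a cusp, Lemma~\ref{l.sink} and the intermediate value theorem show that $\rho(\Ga_i)$ has a fixed point arbitrarily close to $e_i$, once $\rho$ is close enough to $\rho_X$. So we may assume that every $\rho(\Ga_i)$ fixes a point $f_i$ which is $\eta$-close to $e_i$. We will shrink $\eta$ and $U$ finitely many times.

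Let $\tilde\Ga$ be the group of pairs made of an element $\gamma\in\Ga$ and a lift of $\rho_X(\gamma)$ to $\RR$. It is a central extension of $\Ga$ by the integer translations, and it acts on $\RR$. Fix a finite presentation of $\Ga$ and a lift $\tilde s\in\tilde\Ga$ of each generator $s$. Let $\tilde\rho(\tilde s)$ be the lift of $\rho(s)$ which is close to $\tilde s$. Each relator, evaluated on these lifts, is an integer translation. For $U$ small it is the same translation as for $\rho_X$. So $\tilde\rho$ extends to an action of $\tilde\Ga$ on $\RR$ which lifts $\rho$, and in which the integer translations act as themselves. For each $\alpha\in\tilde\Ga$, $\tilde\rho(\alpha)$ tends to $\alpha$ uniformly as $\rho\to\rho_X$.

Choose lifts $\tilde e_i$, and lifts $\tilde f_i$ which are $\eta$-close to them. The stabilizer of $\tilde e_i$ in $\tilde\Ga$ is isomorphic to $\Ga_i$. Under $\tilde\rho$, each of its finitely many generators moves $\tilde f_i$ by an integer, and this integer is $0$ if $\eta$ and $U$ are small. Let $\tilde E\subset\RR$ be the preimage of $E$. We get a well defined equivariant map
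$$F\colon\tilde E\to\RR,\qquad F(\alpha\tilde e_i)=\tilde\rho(\alpha)\tilde f_i.$$
It commutes with the integer translations. On any given finite set, it is as close to the identity as we wish when $\eta$ and $U$ are small.

\begin{clai}
For $\eta$ and $U$ small, $F$ is strictly increasing.
\end{clai}
\begin{proof}
The lifts $[x,y]$ of the tiles form finitely many $\tilde\Ga$-orbits. We may require $F(x)<F(y)$ for one lift in each orbit, and then this holds for all of them by equivariance. By Theorem~\ref{t.tiling}, every interval with distinct endpoints in $\tilde E$ is a finite concatenation of lifted tiles.
\end{proof}

Define $\tilde h(y)=\sup\{x\in\tilde E: F(x)\leq y\}$. This map is non-decreasing and satisfies $\tilde h\circ\tilde\rho(\alpha)=\alpha\circ\tilde h$ for all $\alpha\in\tilde\Ga$. Moreover $\tilde h\circ F=\mathrm{id}$. So the image of $\tilde h$ is dense, and $\tilde h$ is continuous. It projects to the required semi-conjugacy.

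Finally, choose a finite subset of $E$ cutting the circle into arcs of length less than $\varepsilon/2$, and require that $F$ moves its lifts by less than $\varepsilon/2$. If $x<x'$ are two consecutive lifts, $\tilde h$ maps $[F(x),F(x')]$ onto $[x,x']$. Hence $|\tilde h-\mathrm{id}|<\varepsilon$. \qed

\subsection{From local to global rigidity}
The next lemma is a standard property of minimal actions. We include its short proof.

\begin{lemm}\label{l.class}
The set $[\rho_X]$ is closed and path connected. If it is a neighborhood of $\rho_X$, it is open.
\end{lemm}
\begin{proof}
Let $h$ semi-conjugate $\rho$ to $\rho_X$, with lift $\tilde h$. For $s\in(0,1]$, the map $(1-s)\tilde h+s\,\mathrm{id}$ projects to a homeomorphism $h_s$. As $s\to0$, both $h_s\rho(\gamma)$ and $\rho_X(\gamma)h_s$ tend uniformly to $h\rho(\gamma)$. So the path $h_s\rho h_s^{-1}$ tends to $\rho_X$, and $[\rho_X]$ is path connected. If $[\rho_X]$ contains an open neighborhood $U$ of $\rho_X$, this also shows that $[\rho_X]$ is the union of the conjugates of $U$, which is open.

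Now let $\rho_n\to\rho$, where $h_n$ semi-conjugates $\rho_n$ to $\rho_X$. Choose lifts with $\tilde h_n(0)\in[0,1]$. By Helly's selection theorem, a subsequence converges pointwise to a non-decreasing map $\tilde h$ commuting with the integer translations. Let $h$ be the induced map of the circle. Let $Z$ be the set of points whose $\rho$-orbit avoids the projections of the discontinuities of $\tilde h$. Its complement is countable.

For $y\in Z$, monotonicity gives $h_n(\rho_n(\gamma)y)\to h(\rho(\gamma)y)$. Hence $h\rho(\gamma)=\rho_X(\gamma)h$ on $Z$. The set $h(Z)$ is then $\rho_X$-invariant, so it is dense by (B5). Therefore $\tilde h$ has no jump, the relation holds everywhere, and $\rho\in[\rho_X]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main} assuming Theorem~\ref{t.filling}]
Theorem~\ref{t.relative} with $k=0$ gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. Lemma~\ref{l.class} gives (3)$\Rightarrow$(4). Theorem~\ref{t.filling} gives (4)$\Rightarrow$(1).
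\end{proof}

\section{Filling the cusps: proof of Theorem~\ref{t.filling}}

In this section $\xi$ is a cusp, $\cC=\Ga\xi$ is its orbit, and $t\in\Ga_\xi$ is given by Lemma~\ref{l.cusp}. Let $K_N$ be the normal closure of $t^N$ in $\Ga$. The main step is the following.

\begin{prop}\label{p.plane}
For every large $N$, the group $K_N$ acts freely and properly discontinuously on $\cP$. The surface $\cP/K_N$ is the complement of a closed discrete set in a plane $\cP_N$. The action of $\Ga$ extends to $\cP_N$, and $\cF^s$ induces an invariant foliation $\cF_N$ of $\cP_N$ whose singular points are saddles with at least $3$ separatrices.

Moreover, if $Z\subset\cP$ is contained in the union of a compact set and finitely many leaves, then $\cP\to\cP_N$ is injective on $Z$ for $N$ large enough.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t.filling} assuming Proposition~\ref{p.plane}]
By Section~\ref{ss.bonatti}, $\Ga$ acts on the circle at infinity $\SS^1_N$ of $\cF_N$. This action $\hat\rho_N$ preserves the orientation, and $\hat\rho_N(t^N)=\mathrm{id}$.

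Choose a non-periodic stable leaf $\lambda$ whose image is a regular leaf of $\cF_N$ for all large $N$. This excludes only countably many leaves. The projection of $\lambda$ to its image is a covering of a line, hence a homeomorphism. Let $r$ be an end of $\lambda$. The ends in $\Ga r$ have pairwise distinct limits in $\SS^1_X$, by (B1) and Lemma~\ref{l.basic}(3). These limits are dense, by (B5). As $t^Nr\neq r$, we get $\rho_X(t^N)\neq\mathrm{id}$.

Let $S$ be a finite generating set of $\Ga$ containing $1$, and let $A\subset\Ga r$ be finite. Represent the ends in $SA$ by disjoint rays, each meeting a closed disc $\De$ exactly at its origin. For $N$ large, the projection is injective on the union of $\De$ and these rays. So the images of the rays are disjoint rays of regular leaves, attached in the same cyclic order to an embedded disc. Their limits in $\SS^1_N$ are therefore distinct and in this same order.

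Hence there is an orientation preserving homeomorphism $\varphi_N\colon\SS^1_X\to\SS^1_N$ sending the limit of each end in $SA$ to the limit of its image. Put $\rho_N=\varphi_N^{-1}\hat\rho_N\varphi_N$. For $s\in S$, the maps $\rho_N(s)$ and $\rho_X(s)$ agree on the limits of the ends in $A$.

Now let $A=A_N$ exhaust $\Ga r$ slowly enough. Then $\rho_N(s)$ and $\rho_X(s)$ are orientation preserving homeomorphisms which agree on increasing finite sets with dense union. So $\rho_N(s)\to\rho_X(s)$ uniformly. Finally $\rho_N\notin[\rho_X]$: a semi-conjugacy is onto, so it would force $\rho_X(t^N)=\mathrm{id}$.
\end{proof}

\subsection{The position of a point seen from a cusp}
Let $c\in\cC$. Let $(r_n)_{n\in\ZZ}$ be the ends tending to $c$, and $\ell_n$ their leaves. These leaves are alternately stable and unstable. By Lemma~\ref{l.basic}(2) they are pairwise disjoint, and no leaf meets two of them. We call $S(c)=\bigcup_n\ell_n$ the \emph{star} of $c$.

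Let $\De_n^-$ and $\De_n^+$ be the two components of $\cP\setminus\ell_n$ adjacent to $r_n$. By Lemma~\ref{l.basic}(1), they are the only ones with $c$ in their closure. We name them so that $\De_n^-$ contains the $\ell_m$ with $m<n$, and $\De_n^+$ those with $m>n$. The set $\cP\setminus\De_{n+1}^-$ is connected, contains $\ell_{n+1}$ and misses $\ell_n$. Hence
$$\De_{n+1}^+\subset\cP\setminus\De_{n+1}^-\subset\De_n^+.$$
Define the \emph{position} of $p\in\cP$ by
$$\kappa_c(p)=\sup\{n:p\in\De_n^+\}.$$
A connected set on which $\kappa_c$ takes values $i<j$ meets $\ell_n$ for all $i<n\leq j$. We record the consequences.
\begin{itemize}
\item[(P1)] $\kappa_c$ varies by at most $1$ on each leaf. As any point is joined to $\ell_0$ by finitely many leaf segments, $\kappa_c$ is finite.
\item[(P2)] $\kappa_c$ is constant on each connected set disjoint from $S(c)$.
\item[(P3)] If $\kappa_c(p)+2\leq n\leq\kappa_c(q)$, then $p\in\De_n^-$ and $q\in\De_n^+$.
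\end{itemize}
The function $\kappa_c$ depends on the indexation only through an additive constant.

\begin{lemm}\label{l.star}
If $b\neq c$ belong to $\cC$, then $\kappa_c$ varies by at most $3$ on $S(b)$.
\end{lemm}
\begin{proof}
Otherwise, by (P1), there are $n$ and two leaves of $S(b)$ such that $\kappa_c<n$ on the first and $\kappa_c\geq n+1$ on the second. For $j=n$ and $j=n+1$, the point $b$ then lies in the closures of both $\De_j^+$ and $\cP\setminus\De_j^+$. By Lemma~\ref{l.basic}(1), the two disjoint faces $\partial\De_n^+$ and $\partial\De_{n+1}^+$ both join $b$ to $c$. They bound a strip whose closure meets $\SS^1_X$ only in $\{b,c\}$.

The leaves entering this strip across $\ell_n$ belong to the foliation of $\ell_{n+1}$, so they cannot leave it. This gives uncountably many ends tending to $b$ or $c$, contradicting (B1).
\end{proof}

\subsection{The elements of $K_N$ move all points far away}
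Consider a set $Y$ with a $\Ga$-action, and functions $d_a\colon(Y\setminus\{a\})^2\to[0,+\infty)$, $a\in Y$, with $d_{\gamma a}(\gamma y,\gamma y')=d_a(y,y')$. They satisfy the \emph{projection axioms} of \cite{BBF}, with constant $\theta$, if:
\begin{itemize}
\item each $d_a$ is symmetric and satisfies the triangle inequality;
\item $\min\{d_a(y,b),d_b(y,a)\}\leq\theta$ for distinct $a,b,y$;
\item $\{a:d_a(y,y')>\theta\}$ is finite for all $y,y'$.
\end{itemize}
A family of subgroups $G_a\subset\mathrm{Stab}(a)$ is \emph{$L$-spinning} if $G_{\gamma a}=\gamma G_a\gamma^{-1}$, and $d_a(y,gy)\geq L$ for all $y\neq a$ and $g\in G_a\setminus\{1\}$.

\begin{prop}[{\cite[Proposition 3.2]{CM}}]\label{p.CM}
Assume the projection axioms. Let $L$ be large enough, and let $K$ be the group generated by an $L$-spinning family. There is a \emph{complexity} on $K$, with values in a well ordered set, with the following property. If $k\in K$ and $ky\neq y$, then there are $a\in Y$ and $g\in G_a$ such that $gk$ has smaller complexity than $k$, and either $a\in\{y,ky\}$ or $d_a(y,ky)>L/10$.
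\end{prop}

It follows that
\begin{equation}\label{e.far}
ky\neq y\ \Longrightarrow\ d_a(y,ky)>L/10\ \text{ for some }a\notin\{y,ky\}.
\end{equation}
Indeed, if Proposition~\ref{p.CM} gives $a\in\{y,ky\}$, then the pair $(y,gky)$ is equal to $(y,ky)$ or to $g\cdot(y,ky)$, and one concludes by induction on the complexity.

We apply this to $Y=\cC\sqcup Y_0$, where $Y_0\subset\cP$ is a countable dense $\Ga$-invariant set of points with trivial stabilizers. For $y\in Y_0$ we put $S(y)=\{y\}$ and $d_y=0$. For $c\in\cC$ we put
$$d_c(y,y')=\mathrm{diam}\ \kappa_c\big(S(y)\cup S(y')\big).$$

\begin{lemm}
These functions satisfy the projection axioms with $\theta=12$.
\end{lemm}
\begin{proof}
Equivariance and the first axiom are clear. Assume $d_a(y,y')>12$, so that $a\in\cC$. We use the notation $\ell_n,\De_n^\pm$ for the cusp $a$. By Lemma~\ref{l.star}, there is $i$ such that $\kappa_a\leq i$ on one of the sets $S(y),S(y')$, and $\kappa_a\geq i+7$ on the other.

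For the second axiom we may assume $y'=b\in\cC$. By (P3), $S(b)$ lies in one of the half planes $\De^\pm_{i+2}$, and $S(y)$ lies in the other. The complement of the half plane containing $S(b)$ is connected, and contains $S(y)$ and $\ell_{i+2}\subset S(a)$. By (P2), $\kappa_b$ is constant on it. So $d_b(y,a)\leq3$ by Lemma~\ref{l.star}.

For the third axiom, fix stable leaves $\lambda,\lambda'$ meeting $S(y),S(y')$, independently of $a$. By (P1) and (P3), the four leaves $\ell_{i+3},\dots,\ell_{i+6}$ separate $\lambda$ from $\lambda'$. Two of them are stable and non-separated, by Lemma~\ref{l.basic}(3). The set $[\lambda,\lambda']$ contains finitely many such pairs, and each leaf has finitely many ends. This leaves finitely many possibilities for $a$.
\end{proof}

Put $G_{\gamma\xi}=\gamma\langle t^N\rangle\gamma^{-1}$, which is well defined because $t$ is central in $\Ga_\xi$. Put $G_y=\{1\}$ for $y\in Y_0$. Since $\kappa_\xi\circ t-\kappa_\xi$ is a non-zero constant integer, this family is $N$-spinning. It generates $K_N$. From now on $N\geq200$ is so large that \eqref{e.far} holds with $L=N$ and $K=K_N$.

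Define a $\Ga$-invariant pseudo-distance on $\cP$ by
$$\delta(p,q)=\sup_{c\in\cC}|\kappa_c(p)-\kappa_c(q)|.$$
By (P1), every leaf has $\delta$-diameter at most $1$. Every point $p$ has a neighborhood $W_p$ whose points are joined to $p$ by two leaf segments, so that $\delta(p,\cdot)\leq2$ on $W_p$. In particular compact sets have finite $\delta$-diameter. Applying \eqref{e.far} to a point of $Y_0\cap W_p$ gives
\begin{equation}\label{e.move}
\delta(p,kp)>N/10-4\geq16\qquad\text{for all }p\in\cP,\ k\in K_N\setminus\{1\}.
\end{equation}

\subsection{Proof of Proposition~\ref{p.plane}}
If $kW_p$ and $k'W_p$ both meet $W_q$, with $k,k'\in K_N$, then $\delta(kp,k'p)\leq8$, and so $k=k'$ by \eqref{e.move}. Thus the action is free and properly discontinuous. The quotient $\Sigma=\cP/K_N$ is an oriented surface with fundamental group $K_N$, on which $\Ga$ acts. The last assertion of the proposition also follows from \eqref{e.move}, because $Z$ has finite $\delta$-diameter and $\delta$ does not depend on $N$.

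It remains to close the punctures. Let $c\in\cC$ and $K_c=K_N\cap\Ga_c$. This group contains $G_c$ and acts freely on $\cP$. By Lemma~\ref{l.cusp} it is generated by one element $k_c$, which translates the indices of the ends $r_n$ by an even number $2m>0$. The leaves $\ell_n$ and $\ell_{n+1}$ are joined by two leaf segments inside their perfect fit rectangle. So $\delta(p,k_cp)\leq6m+1$ for $p\in\ell_0$, and \eqref{e.move} gives $m\geq3$.

Choose points $q_n$ far out on the ends $r_n$, with $q_{n+2m}=k_cq_n$. Let $V_n$ be the perfect fit rectangle whose unbounded sides are the rays from $q_n$ and from $q_{n+1}$ to $c$. It contains no singular point. Apart from these two sides, it lies in $\De_n^+\cap\De_{n+1}^-$. So consecutive $V_n$ meet exactly along a side, and the others are disjoint. Moreover $\kappa_c\in\{n-1,n\}$ on $V_n$, so the family is locally finite.

Thus $V(c)=\bigcup_nV_n$ is closed, and $V(c)/K_c$ is a closed disc minus its center, made of $2m$ rectangles. On it, $\cF^s$ is the foliation of a saddle with $m$ separatrices, with the singular point removed.

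\begin{clai}
$V(c)/K_c$ embeds in $\Sigma$ as a closed subset.
\end{clai}
\begin{proof}
Every point of $V(c)$ is joined to $S(c)$ by one leaf segment. Assume that some $W_p$ meets $kV(c)$ and $k'V(c)$, with $k,k'\in K_N$. For $a\notin\{kc,k'c\}$, Lemma~\ref{l.star} and (P1) give
$$d_a(kc,k'c)\leq3+1+4+1+3<N/10.$$
By \eqref{e.far}, $kc=k'c$. So the translates of $V(c)$, indexed by $K_N/K_c$, are pairwise disjoint and form a locally finite family. The claim follows.
\end{proof}

This closed punctured disc has compact frontier, so it is a neighborhood of an isolated end of $\Sigma$. This end is the limit of the images of the $r_n$, so it depends only on $c$. Let $\cP_N$ be the surface obtained by adding to $\Sigma$ one point for each of these ends. The group $\Ga$ permutes them, so its action extends to $\cP_N$. The foliation extends as well, with a saddle with at least $3$ separatrices at each added point.

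The group $\pi_1(\Sigma)=K_N$ maps onto $\pi_1(\cP_N)$. It is generated by the groups $G_c$, whose elements are freely homotopic into the punctured discs. So $\cP_N$ is simply connected. It is not a sphere, by the Poincar\'e--Hopf formula, since all the singular points have negative index. Hence $\cP_N$ is a plane. This completes the proof of Proposition~\ref{p.plane}, and with it the proofs of Theorems~\ref{t.filling} and~\ref{t.main}. \qed

\begin{thebibliography}{MMW2}
\bibitem[BBM]{BBM} T. Barthelm\'e, C. Bonatti, K. Mann, \emph{Nontransitive pseudo-Anosov flows}, arXiv:2411.03586.
\bibitem[BFM]{BFM} T. Barthelm\'e, S. Frankel, K. Mann, \emph{Orbit equivalences of pseudo-Anosov flows}, Invent. Math. 240 (2025).
\bibitem[BM]{BM} T. Barthelm\'e, K. Mann, \emph{Pseudo-Anosov flows: a plane approach}, arXiv:2509.15375.
\bibitem[BBF]{BBF} M. Bestvina, K. Bromberg, K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES 122 (2015).
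\bibitem[Bo]{Bo} C. Bonatti, \emph{Action on the circle at infinity of foliations of $\RR^2$}, arXiv:2301.04530.
\bibitem[BL]{BL} C. Bonatti, R. Langevin, \emph{Un exemple de flot d'Anosov transitif transverse \`a un tore et non conjugu\'e \`a une suspension}, Ergodic Theory Dynam. Systems 14 (1994).
\bibitem[BoMa]{BoMa} J. Bowden, K. Mann, \emph{$C^0$ stability of boundary actions and inequivalent Anosov flows}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).
\bibitem[BGH]{BGH} S. Boyer, C. McA. Gordon, Y. Hu, \emph{Recalibrating $\RR$-order trees and $\mathrm{Homeo}_+(S^1)$-representations of link groups}, J. Topol. 17 (2024).
\bibitem[CM]{CM} M. Clay, J. Mangahas, \emph{Hyperbolic quotients of projection complexes}, Groups Geom. Dyn. 16 (2022); arXiv:2005.14232.
\bibitem[Fe1]{Fe1} S. Fenley, \emph{The structure of branching in Anosov flows of $3$-manifolds}, Comment. Math. Helv. 73 (1998).
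\bibitem[Fe2]{Fe2} S. Fenley, \emph{Foliations with good geometry}, J. Amer. Math. Soc. 12 (1999).
\bibitem[Fe3]{Fe3} S. Fenley, \emph{Pseudo-Anosov flows and incompressible tori}, Geom. Dedicata 99 (2003).
\bibitem[Fe4]{Fe4} S. Fenley, \emph{Ideal boundaries of pseudo-Anosov flows and uniform convergence groups, with connections and applications to large scale geometry}, Geom. Topol. 16 (2012).
\bibitem[Ia]{Ia} I. Iakovoglou, \emph{Markovian families for pseudo-Anosov flows}, arXiv:2509.19530.
\bibitem[KKL]{KKL} M. Kapovich, S. Kim, J. Lee, \emph{Structural stability of meandering-hyperbolic group actions}, J. Inst. Math. Jussieu (2024).
\bibitem[Ki]{Ki} S. Kim, \emph{Local $C^0$-semi-rigidity of meandering-hyperbolic actions}, arXiv:2607.22216.
\bibitem[LMT]{LMT} M. Landry, Y. Minsky, S. Taylor, \emph{Simultaneous universal circles}, arXiv:2412.06986.
\bibitem[Mn]{Mn} K. Mann, \emph{Spaces of surface group representations}, Invent. Math. 201 (2015).
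\bibitem[MMW1]{MMW1} K. Mann, J. Manning, T. Weisman, \emph{Stability of hyperbolic groups acting on their boundaries}, arXiv preprint (2022).
\bibitem[MMW2]{MMW2} K. Mann, J. Manning, T. Weisman, \emph{Topological stability of relatively hyperbolic groups acting on their boundaries}, arXiv preprint (2024).
\bibitem[Ma]{Ma} J. Mather, \emph{Foliations of surfaces I: an ideal boundary}, Ann. Inst. Fourier 32 (1982).
\bibitem[Mt1]{Mt1} S. Matsumoto, \emph{Some remarks on foliated $S^1$ bundles}, Invent. Math. 90 (1987).
\bibitem[Mt2]{Mt2} S. Matsumoto, \emph{Basic partitions and combinations of group actions on the circle: a new approach to a theorem of Kathryn Mann}, Enseign. Math. 62 (2016).
\bibitem[Ra]{Ra} M. Ratner, \emph{Markov partitions for Anosov flows on $n$-dimensional manifolds}, Israel J. Math. 15 (1973).
\end{thebibliography}

\end{document}
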